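# A $\mathbb Z_4^R$ symmetry for F-theory GUTs with hypercharge flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** In F-theory GUTs broken by hypercharge flux, a Peccei–Quinn symmetry that forbids dimension 5 proton decay also forbids the masses of certain exotics. We show that a geometric R-symmetry avoids this obstruction. We construct a smooth compact $SU(5)$ Tate model with an automorphism of order four and an invariant, quantised $G_4$-flux that cancels the 3-brane tadpole. The automorphism acts as $\mathbb Z_4^R$, and the charged spectrum is that of the MSSM up to pairs whose mass terms it allows. We then show that, among del Pezzo GUT divisors with a smooth connected $\mathbf{10}$ curve, the local geometry of this model is forced. At least two pairs of colour triplets are then massless at the classical level.

## 1 Introduction

Hypercharge flux breaks $SU(5)$ without an adjoint Higgs field [2], but it is hard to reconcile with a stable proton. Weigand's lectures [1, §4.4] record two problems. No model was known in which R-parity descends from a symmetry of the geometry. It was also open whether dimension 5 proton decay can be prevented without exotics in incomplete GUT multiplets.

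For continuous symmetries the second question was settled in [3]. A $U(1)_{PQ}$ forces exotics that are chiral under it, so they become massive only when the protection is lost. A Type IIB exception uses geometrically massive $U(1)$s and lacks a perturbative top Yukawa coupling [4].

Field theory suggests another candidate, the $\mathbb Z_4^R$ of [5]. Matter superfields have charge 1, Higgs superfields charge 0 and the superpotential charge 2. This allows the Yukawa couplings and forbids the $\mu$-term, $\mathbf{10}\,\bar{\mathbf 5}\,\bar{\mathbf 5}$ and $\mathbf{10}\,\mathbf{10}\,\mathbf{10}\,\bar{\mathbf 5}$. The symmetry occurs in heterotic orbifolds [6]. In F-theory, the action of automorphisms on zero modes was developed for matter parity in [7]. The closest earlier construction is that of Clemens and Raby [8]. It uses Wilson lines, and its $\mathbb Z_4^R$ appears in a degeneration limit of the fourfold.

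We establish two results. The *net spectrum* means the massless charged spectrum modulo pairs whose mass term is invariant under both the Standard Model group and $\mathbb Z_4^R$.

- **Existence.** There is a smooth, flat, compact $SU(5)$ Tate model with massless hypercharge in which $\mathbb Z_4^R$ is an automorphism of the fourfold and its flux. The net spectrum is exactly three families and one Higgs pair, with the charges above. The square of the automorphism is a geometric matter parity.
- **Uniqueness and a bound.** Under the hypotheses of section 4, any such model on a del Pezzo surface lives on $dP_8$ with trivial normal bundle. It has at least two classically massless triplet pairs.

Dimension 5 proton decay can therefore be forbidden without exotics that the symmetry keeps massless. Vector-like pairs remain, and we do not derive masses for them.

Section 2 computes R-charges from a fixed point formula. Section 3 constructs the compact model, section 4 proves uniqueness, and section 5 collects the consequences and limitations.

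## 2 Symmetries of $SU(5)$ Tate models

### 2.1 Matter curves and R-charges

Let $S=\{w=0\}\subset B$ be the GUT divisor and $c_1=c_1(S)$. The Tate model is
$$y^2+\mathfrak b_5xy+\mathfrak b_3w^2y=x^3+\mathfrak b_4wx^2+\mathfrak b_2w^3x+\mathfrak b_0w^5. \tag{1}$$
We require that the $b_k=\mathfrak b_k|_S$ have no common zero. The spectral cover in $K_S$ is
$$b_0s^5+b_2s^3+b_3s^2+b_4s+b_5=0. \tag{2}$$

The $\mathbf{10}$ curve is $\Sigma=\{b_5=0\}$. The $\bar{\mathbf 5}$ curve lies in the $\mathbb P^1$-bundle over $S$ with coordinate $t=t_1/t_0=s^{-2}$:
$$\Sigma_5:\quad P_1=b_5t_1+b_3t_0=0,\qquad P_2=b_4t_1^2+b_2t_0t_1+b_0t_0^2=0. \tag{3}$$
We write $\zeta=[t_0]$, so that $[t_1]=\zeta+2c_1$.

We use the standard rules for counting zero modes [2, 9, 10].

- The $X,Y$ bosons couple to a line bundle $L_Y$. Bulk exotics are absent if $H^*(S,L_Y^{\pm1})=0$.
- The fields $Q,u^c,e^c$ are sections of line bundles $\mathcal Q$, $\mathcal Q\otimes L_Y^{-1}$, $\mathcal Q\otimes L_Y$ on $\Sigma$.
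- Antitriplets and doublets are sections of line bundles $\mathcal F$ and $\mathcal F\otimes L_Y^{-1}$ on $\Sigma_5$.
- In each case $H^1$ is dual to the modes in the conjugate representation.

Locally, $\mathcal Q$ and $\mathcal F$ are the cokernels of the Higgs field in $V\otimes K_S$ and $\wedge^2V\otimes K_S$. Here $V$ is the rank five spectral bundle, with $\det V=L_Y$.

A *symmetry* $g$ is an automorphism of finite order that preserves the Tate form and the gauge background. By a *weight* we mean an eigenvalue of $g^*$. Let $\rho$ be the weight of the holomorphic 4-form, or equivalently of $ds\wedge dz_1\wedge dz_2$ on $K_S$. At a fixed point whose coordinates $z_j$ have weights $\tau_j$, the weight of $s$ is
$$\tau_s=\rho/(\tau_1\tau_2). \tag{4}$$
The factor $K_S$ above carries weight $\tau_s^{-1}$, which makes the Higgs field invariant. A superpotential term is allowed if the weights of its wavefunctions multiply to $\rho^{-1}$.

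By Serre duality, modes of equal weight in $H^0$ and $H^1$ admit an invariant mass term. The net spectrum is therefore the virtual representation $H^0-H^1$. Write $[\omega]$ for a mode of weight $\omega$. The MSSM with $\mathbb Z_4^R$ corresponds to $\rho=-1$ and
$$Q,\ u^c,\ e^c,\ \text{antitriplets}:\ 3[i],\qquad \text{doublets}:\ 3[i]+[1]-[-1]. \tag{5}$$

The trace $\chi_g$ of $g$ on cohomology follows from the holomorphic Lefschetz formula [11]. Let $\mathcal E$ be a line bundle of weight $\omega$ on a surface. An isolated fixed point, and a fixed curve $F$ whose normal coordinate has weight $\tau$, contribute
$$\frac{\omega}{(1-\tau_1)(1-\tau_2)},\qquad \omega\left(\frac{\chi(F,\mathcal E)}{1-\tau}-\frac{\tau F^2}{(1-\tau)^2}\right). \tag{6}$$
For a line bundle on a curve whose local equation has weight $\epsilon$, the first expression is multiplied by $1-\epsilon$. A crossing of the curve with $F$ gives $\omega/(1-\tau)$, counted with multiplicity.

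### 2.2 Doublet-triplet splitting at a fixed point

Let $S$ be a $dP_8$, a sextic in $\mathbb P_{1,1,2,3}$ with coordinates $(u,v,\xi,\eta)$, invariant under $g:v\mapsto iv$. The fixed locus is the elliptic curve $\{v=0\}$ together with the point $p=\{u=\xi=\eta=0\}$. The local coordinates $u/v$ and $\eta/v^3$ at $p$ have weights $-i$ and $i$.

Take $\rho=-1$ and $b_5=v$. Then $b_k$ has degree $6-k$, and invariance of (2) assigns weights $1,-i,-1,1$ to $b_4,b_3,b_2,b_0$. Hence $b_3=cv^3$ for a constant $c$, and $v^2$ divides $b_2$. The curve (3) splits into
$$\Sigma_H=\{v=0,\ b_4t_1^2+b_0t_0^2=0\},\qquad \Sigma'=\{t=-cv^2,\ \Phi=0\},$$
with $\Phi=b_0-cv^2b_2+c^2v^4b_4$.

The curve $\Sigma_H$ is a double cover of $\Sigma$ of arithmetic genus 5, and $g$ exchanges its sheets. It is ramified at the two points $b_4=0$, which are points of $E_8$ enhancement, and at the six points $b_0=0$, where it meets $\Sigma'$. Adjunction gives $K_{\Sigma_5}=\zeta+6c_1$. The classes $\zeta$ and $c_1$ have degrees $2$ and $8$ on $\Sigma_5$, and both have degree 2 on $\Sigma_H$.

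Suppose that $L_Y$ is invariant, that $L_Y\cdot\Sigma=0$ and that there are no bulk exotics. A hypercharge rotation sets the weight of $L_Y$ along $\Sigma$ to 1. Comparing $\chi_g(L_Y)=0$ with $\chi_g(\mathcal O_S)=1$ in (6) then shows that
$$L_Y\ \text{has weight } -1 \text{ at } p. \tag{7}$$

At an $E_8$ point the fibre of $V$ is $\mathbb C[s]/s^5$, with weights $\nu(1,i,-1,-i,1)$. The condition $\det V=L_Y$ gives $-\nu^5=1$, so $\nu=-1$ up to the centre of $SU(5)$. The bundles $\mathcal Q$ and $\mathcal F$ are generated there by $1$ and $1\wedge s$, and $K_S$ has weight $-i$. Thus
$$\mathcal Q \text{ has weight } i \text{ along }\Sigma,\qquad \mathcal F\text{ has weight } 1\text{ at the } E_8 \text{ points}. \tag{8}$$

Let $\omega_p$ be the weight of $\mathcal F$ over $p$. Let $\omega_1,\dots,\omega_6=\pm1$ be its weights on $\Sigma_H\cap\Sigma'$. We apply (6) to the sequence
$$0\to\mathcal F(-c_1)|_{\Sigma'}\xrightarrow{\ v\ }\mathcal F\to\mathcal F|_{\Sigma_H}\to0 .$$

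For $g$, the curve $\Sigma_H$ contributes $1+\frac12\sum\omega_j$. The crossings of $\Sigma'$ with $\Sigma$ contribute $\sum i\omega_j/(1-i)$. The point $p$ contributes $\omega_p$, because $\Phi/v^6$ has weight $-1$.

For $g^2$, the curve $\Sigma_H$ contributes $\deg\mathcal F|_{\Sigma_H}-4$ and each crossing contributes $-\frac12$. Isolated fixed points contribute nothing, because $\Phi/v^6$ is even. Altogether
$$\chi=\deg\mathcal F-25,\qquad \chi_g=1+\omega_p+\frac i2\sum_{j=1}^6\omega_j,\qquad \chi_{g^2}=\deg\mathcal F|_{\Sigma_H}-7 .$$

The antitriplets therefore have net spectrum $3[i]$ if and only if
$$\boxed{\deg\mathcal F=28,\qquad \deg\mathcal F|_{\Sigma_H}=4,\qquad \omega_1=\dots=\omega_6=1,\qquad\omega_p=-1.} \tag{9}$$

By (7), passing to the doublets changes only the sign of $\omega_p$. Their trace is then $3i+2$, which is the doublet spectrum in (5). Removing the net triplets thus produces exactly one protected Higgs pair. The general idea of separating doublets from triplets by a discrete symmetry that acts differently at different fixed loci is due to Witten [12].

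## 3 A compact model

### 3.1 The base and the Tate model

Let $B$ be the blow-up of the smooth sextic $\eta^2=\xi^3+\xi v^4+x_0^6+x_1^6$ in $\mathbb P_{1,1,1,2,3}$ along the elliptic curve $x_0=x_1=0$. With $x_0=uw_0$ and $x_1=uw$,
$$B:\quad \eta^2=\xi^3+\xi v^4+u^6(w_0^6+w^6).$$
By the Lefschetz theorem, $H^2(B,\mathbb Z)$ is generated by $H=[v]$ and $S=[w]$. The exceptional divisor $E=\{u=0\}$ has class $H-S$, and
$$\bar K=-K_B=H+S,\qquad H^3=H^2S=1,\qquad S^2=0 .$$

The divisor $S$ is a $dP_8$ with trivial normal bundle, and $H|_S=c_1$. It contains the elliptic curve $U=\{u=0\}$ and the $(-1)$-curves $E_\pm=\{\xi=0,\ \eta=\pm u^3\}$. We set
$$\alpha=E_+-c_1=\tfrac12(E_+-E_-),\qquad L_Y=\mathcal O_S(\alpha).$$
Since $\alpha^2=-2$ and $\alpha\cdot c_1=0$, the bundles $L_Y^{\pm1}$ have $h^0=h^2=\chi=0$. Moreover $\alpha$ is orthogonal to all classes restricted from $B$, so hypercharge stays massless.

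With $\beta=\xi-u^2w_0^2$ and general constants $\gamma_j$, we take
$$\begin{aligned}
\mathfrak b_5&=w_0v,\qquad \mathfrak b_4=w_0\beta,\qquad \mathfrak b_3=w_0v^3,\\
\mathfrak b_2&=w_0v^2\beta+w(\gamma_1\xi^2+\gamma_2v^4+\gamma_3u^4w^4),\\
\mathfrak b_0&=u\big(w_0^2\xi\eta+w^2(\gamma_4\xi\eta+\gamma_5u^2w^2\eta+\gamma_6u^5w^4w_0+\gamma_7u^3w^3v^2)\big).
\end{aligned}\tag{10}$$
The map
$$g:(v,w,x,y)\mapsto(iv,-w,-x,-iy)$$
preserves the equation of $B$ and multiplies (1) by $-1$. The four weights multiply to 1, so the residue formula for the 4-form gives $\rho=-1$.

We are now in the situation of section 2.2, with $\Phi=b_0=u\xi\eta$. On $\Sigma$ the zeros of $b_4$ and $b_0$ are simple and distinct.

### 3.2 Resolution and smoothness

We use the standard crepant resolution [13],
$$(x,y,w)\to(xe_1e_2^2e_3^2e_4,\ ye_1e_2^2e_3^3e_4^2,\ e_0e_1e_2e_3e_4).$$
Its successive centres are $(x,y,w)$, $(y,e_1)$, $(x,e_4)$ and $(y,e_2)$. They are invariant, so $g$ acts on the proper transform $Y=\{P=0\}$. Let $D_j=\{e_j=0\}$.

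In the chart $e_0=e_1=1$ put $t_1=x$ and $t_0=e_4$. Then
$$P=y(yt_0e_3+\mathfrak b_5t_1+\mathfrak b_3t_0)-e_2(t_1^3e_2e_3+\mathfrak b_4t_1^2+\mathfrak b_2t_0t_1+\mathfrak b_0t_0^2).$$
Near $D_3$, with $w_0=1$, this reads
$$P=(t_1+v^2t_0)\,y'-e_2t_0^2\,u\xi\eta+e_3\,q+O(e_3^2), \tag{11}$$
where
$$y'=vy-\beta t_1e_2,\qquad q=t_0y^2-t_1\big(t_1^2+t_0^2(\gamma_1\xi^2+\gamma_2v^4)\big)e_2^2 .$$
Let $R$ be the resultant of $y'$ and $q$ with respect to $(y,e_2)$. It is $g$-invariant, and
$$R|_{\Sigma_H}=t_0t_1^2\beta^2,\qquad R|_{\Sigma'}=t_0^3v^4\big(\beta^2+\gamma_1\xi^2+(1+\gamma_2)v^4\big). \tag{12}$$
The finitely many singular points of $\Sigma'$ have $v\ne0$. For general $\gamma_2$, the resultant vanishes at none of them.

**Smoothness away from $S$.** The zero section is smooth. By Bertini's theorem it remains to examine the base locus of the family (10). Setting $w=1$, this locus lies in $x=0$ and has two parts.

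- On the part $u\neq0$, $\eta=w_0=v=0$, we have $\partial_xP\ne0$ for general $\gamma_3$.
- On the part $u=0$, a singular point needs $y=w_0v=0$. There $\partial_xP=-(\gamma_1\xi^2+\gamma_2v^4)$ and $\partial_uP=-(w_0^2+\gamma_4)\xi\eta$. If $v=0$, the first derivative is non-zero. If $w_0=0$, the second vanishes only at $\xi=0$ or $\xi^2=-v^4$, where the first does not.

**Smoothness over $S$.** On $D_0$ and $D_1$, one of $\partial_{e_4}P$ and $\partial_{e_1}P$ is a non-zero monomial. On the rest of $D_2\cup D_4$ away from $D_3$, the same holds for $\partial_{e_3}P$ unless $e_2=t_0=0$. In that case $v=0$ and $\partial_vP=yt_1\ne0$.

The divisor $D_3=\{yP_1=e_2P_2\}$ can be singular only over singular points of $\Sigma_5$. Over $\Sigma_H\cap\Sigma'$ this requires $e_2=0$, and then $q\ne0$. Over a singular point of $\Sigma'$ it requires $y'=0$, and then $q\neq0$ because $R\ne0$. In both cases $\partial_{e_3}P\neq0$, so $Y$ is smooth.

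A fibre could jump in dimension only where $P_1$ and $P_2$ vanish for all $t$. The $b_k$ have no common zero, so $Y$ is flat.

The general fibre of $Y\to\mathbb P^1_{[w_0:w]}$ is a smooth Weierstrass threefold over $dP_8$. It has $h^{1,1}=10$ [14], and hence Mordell–Weil rank zero. So $Y$ has rank zero too, and $H^2(Y,\mathbb Q)$ is spanned by $H$, $S$, the zero section $O$ and $D_1,\dots,D_4$. The Euler characteristic formula of [15] gives
$$\chi(Y)=288+360\bar K^3-750\bar K^2S+525\bar KS^2-120S^3=978. \tag{13}$$

### 3.3 Fluxes and the 3-brane tadpole

Following [10, 16], we build the flux from algebraic cycles. We use four kinds.

- The Cartan surfaces $D_j|_C$ over curve classes $C$ in $S$.
- The $\bar{\mathbf 5}$ matter surface $M=\{e_3=P_1=P_2=0\}$. It is a $\mathbb P^1$-bundle $\pi:M\to\Sigma_5$ whose fibre meets $(D_1,\dots,D_4)$ in $(0,1,-1,0)$.
- The components $M_A$ of $M$ over the curves $A=E_+,E_-,U$ in $\Sigma'$.
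- The section $Z=\{u=t_1=y=0\}$ over $E$. Among the $D_j$ it meets only $D_3$, along $U$.

The flux is $G_4=G_0+G_1+G_2$, with
$$\begin{aligned}
G_0&=\tfrac52M+4(D_1+2D_2-2D_3-D_4)|_{c_1},\\
G_1&=M_{E_+}-M_{E_-}+D_2|_\alpha,\\
G_2&=M_U+2Z-2(O+\bar K)E+(D_1+2D_2+2D_3+D_4)|_U .
\end{aligned}\tag{14}$$
All these cycles are $g$-invariant. The term $G_0$ is the universal flux with $|\lambda|=\frac12$, for which $G_0+\frac12c_2(Y)$ is integral [13, 17]. Since $G_1$ and $G_2$ are integral, $G_4$ is properly quantised.

Each term is orthogonal to products of two base divisors, and to $O$ times a base divisor. The $A_4$ Cartan matrix shows that $G_0$ and $G_2$ are orthogonal to all Cartan surfaces, while
$$G_1\cdot D_j|_C=(1,0,-1,0)_j\;\alpha\cdot C . \tag{15}$$
The unbroken roots form $SU(3)\times SU(2)$, and the others couple to $L_Y^{\pm1}$. As $\alpha$ is orthogonal to base classes, $J\wedge G_4=0$ for every Kähler class $J$ of $B$. The flux is algebraic, so the F-terms vanish as well.

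**Induced line bundles.** A cycle $\Gamma$ induces the divisor class $\mathcal L(\Gamma)=\pi_*(\Gamma\cdot M)$ on $\Sigma_5$ [10]. We have
$$\mathcal L(D_j|_C)=(0,1,-1,0)_j\,C,\quad \mathcal L(M)=-K_{\Sigma_5},\quad \mathcal L(M_A)=-2A+R_A,\quad \mathcal L(Z)=T. \tag{16}$$
Here $R_A$ is the part of the divisor of $R$ lying over $A$. By (12) it has degree 8 on $A$ and degree 2 on $\Sigma_H$. The divisor $T$ is given by $t=0$ at the node $U\cap\Sigma_H$. It has degree 2 on $U$ and degree 1 on $\Sigma_H$.

The first formula in (16) is the projection formula. For the second, use $[P]=[y]+[P_1]=[e_2]+[P_2]=D_3+\zeta+2[y]$ and $[y][e_2]=0$. These give $\pi_*c_2(N_M)=\zeta-2[P_1]=-\zeta-6c_1$.

For the third, extend the equation $f_A$ of $A$ to a neighbourhood of $S$. Write the last two terms of (11) as $e_3\tilde q$. Then on $Y$
$$\{f_A=e_3=0\}=M_A+N,\qquad \{f_A=y'=0\}=N+N',$$
where $N=\{f_A=y'=e_3=0\}$ and $N'=\{f_A=y'=\tilde q=0\}$. The difference of the left-hand sides induces $-2A$, because $e_3$ and $y'$ have fibre degrees $-1$ and $1$. Where $N'$ meets $M$, it is cut out in $Y$ by $y'=\tilde q=0$ alone. It therefore induces the resultant divisor $R_A$.

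Finally, $Z$ meets $M$ only over $U\cap\Sigma_H$. There it is cut out by $t_1=y=0$, which gives the last formula.

It follows that
$$\mathcal L(G_1)=-3\alpha+R_{E_+}-R_{E_-},\qquad \mathcal L(G_2)=-2c_1+R_U+2T .$$
Their degrees on the components of $\Sigma_5$ are as follows.

| | $\Sigma_H$ | $E_+$ | $E_-$ | $U$ | $\{\eta=0\}$ |
|---|---|---|---|---|---|
| $\mathcal L(G_1)$ | 0 | 14 | −14 | 0 | 0 |
| $\mathcal L(G_2)$ | 0 | −2 | −2 | 10 | −6 |

**The tadpole.** These degrees are the intersection numbers with the components of $M$. Together with (15), they show that $G_0$, $G_1$ and $G_2$ are mutually orthogonal and that $G_1^2=28$. Also $G_0\cdot M=-125+128=3$, so $G_0^2=\frac{15}2$.

On $Z\cong E$ we have $H^2=S^2=0$ and $HS=1$. The normal bundle sequence gives
$$c(N_Z)=\frac{(1+2H)(1+3H)(1+H-S)}{1+6H+S},\qquad Z^2=7 .$$
Furthermore $M_U\cdot Z=2$, $(O+\bar K)E\cdot Z=0$ and $D_3|_U\cdot Z=1$. Hence $G_2\cdot Z=2+14+2=18$ and $G_2^2=10+36=46$. With (13),
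$$N_{D3}=\frac{978}{24}-\frac12\Big(\frac{15}2+28+46\Big)=0 .$$
The flux cancels the tadpole without any 3-branes.

### 3.4 The net spectrum

The surface $D_2\cap D_4$ is a $\overline{\mathbf{10}}$ matter surface with Cartan charges $(1,-1,1,-1)$. It misses $Z$ and the $M_A$, and it meets $M$ in the two $E_8$ points. So $G_4\cdot D_2D_4=5-8=-3$.

The bundles of $Q$, $u^c$ and $e^c$ therefore have degree 3 on the elliptic curve $\Sigma$. Each has $h^0=3$ and $h^1=0$. By (8), all these modes have weight $i$.

By (15), the fibre of $M$ is a doublet state, and the antitriplet bundle differs from its bundle by $\alpha$. The doublet bundle is
$$\tfrac12K_{\Sigma_5}+\mathcal L(G_4)=\mathcal L\big(G_4-\tfrac12M\big).$$
The cycle on the right is integral, which fixes the square root. For $G_0$ alone it gives $4c_1-2\zeta$, in agreement with the spectral cover construction. For the full flux we obtain
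$$\mathcal F=\mathcal O\big(2c_1-2\zeta-2\alpha+R_{E_+}-R_{E_-}+R_U+2T\big). \tag{17}$$

The total degree is $16-4+10+6=28$. The degree on $\Sigma_H$ is $4-4+2+2=4$. Every summand has weight 1 at the eight fixed points of $\Sigma_H$, since $R$, $t_0^2$ and $t_1^2$ are invariant. This linearisation is thus the physical one, by (8).

At $p$, only $\mathcal O(2c_1)$ has non-trivial weight. It is generated there by $v^2$, so $\omega_p=-1$. All conditions in (9) hold, and the net spectrum is (5). This proves the existence statement.

## 4 Constraints on the GUT divisor

We now consider a model (1) with a symmetry $g$ that realises (5) with $\rho=-1$. We make three hypotheses.

- The surface $S$ is del Pezzo and carries no bulk exotics.
- The curve $\Sigma$ is smooth and connected, and the number $m=\Sigma\cdot(\Sigma+c_1)$ of top Yukawa points is positive.
- Either $\mathcal F$ is a line bundle on $\Sigma_5$, with arbitrary flux, or the model is the usual $U(1)_X$ model. The latter has spectral line bundles on the two factors of
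$$(1+ds)(n_0+n_1s+n_2s^2+n_3s^3-dn_3s^4). \tag{18}$$

These conditions give $L_Y^2=-2$ and $L_Y\cdot c_1=L_Y\cdot\Sigma=0$. Replacing $g$ by a power congruent to 1 modulo 4, we may assume that its order is a power of 2.

### 4.1 Involutions do not suffice

Suppose that $g^2$ acts trivially on $S$. The curve $\Sigma_5$ is connected, being cut out by two nef and big divisors. On a line bundle over it, $g^2$ would act as a constant and could not distinguish leptons from $H_d$. So the cover must be (18).

In that case $P_2-dt_1P_1=(t_1-d^2t_0)(n_1t_1+n_3t_0)$. The modes even under $g^2$ live on the Higgs curve $P_1=n_1t_1+n_3t_0=0$, whose class in $S$ is $2\Sigma+3c_1$. The antitriplet trace on this curve must vanish.

If $g$ itself were trivial on $S$, invariance under $s\mapsto-s$ would force $P_2\equiv0$. So $g$ is an involution of $S$. Let $F$ be its fixed curve, possibly empty or disconnected, and put $\kappa=c_1\cdot F\ge0$. Formula (6) for $\mathcal O_S$ shows that there are $4-\kappa$ isolated fixed points.

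Along $F$ we have $\tau_s=1$. All $b_k$ are therefore even in the normal coordinate, since otherwise they would all vanish on $F$. Near each component of $F$, the quartic cover and its line bundle descend to the quotient, up to a character $\nu$. Here $\nu^2=-1$, the weight of $g^2$ on the $\mathbf{10}$. The Higgs bundle thus has weight $-1$ over all of $F$, which contributes $-\frac12(2\Sigma+3c_1)\cdot F$.

At an isolated fixed point, one equation of the Higgs curve is even and the other odd. The even one has a single simple zero in $t$, since the $b_k$ have no common zero. The contribution has modulus $\frac12$. Vanishing of the trace therefore requires
$$2\Sigma\cdot F+3\kappa\le4-\kappa .$$

On the other hand, $|\chi_g(\mathcal Q)|=3$ needs at least six fixed points on $\Sigma$, so $\Sigma\cdot F\ge2+\kappa$. The two inequalities give $\kappa=0$. Then $F$ is empty, which contradicts $\Sigma\cdot F\geq2$.

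### 4.2 The $\mathbf{10}$ curve is fixed pointwise

Some power $h$ of $g$ thus has order four on $S$, with $\rho(h)=\pm1$. Take the real part of (6) for $\mathcal O_S$:
$$1=\tfrac14\sum_F F\cdot(F+c_1)+\tfrac14\,\#\{(-1,\pm i)\}+\tfrac12\,\#\{(i,-i)\}. \tag{19}$$
The sum runs over fixed curves, and the counts refer to isolated fixed points with the indicated weights. On a del Pezzo surface every term is non-negative.

At a fixed point of $\Sigma$, let $\tau_1$ and $\tau_2$ be the tangent and normal weights. Some $b_{5-k}$ is non-zero there. Invariance of (2) gives
$$\tau_2=\tau_s^k\quad\text{for some }k\in\{1,2,3,5\}. \tag{20}$$

Suppose that $h$ acts non-trivially on $\Sigma$. The case $\tau_2=1$ would need $k=4$. The case $\tau_1,\tau_2\in\{\pm i\}$ has $\tau_s=\pm1$ and also violates (20). So all fixed points on $\Sigma$ are of type $(-1,\pm i)$, and by (19) there are at most four. Each contributes at most $1/\sqrt2$ in modulus. Then $|\chi_h(\mathcal Q)|\le2\sqrt2<3$, a contradiction.

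Hence $h$ fixes $\Sigma$ pointwise. If $\rho(h)=1$, then (20) leaves only $b_2$ non-zero along $\Sigma$. It has positive degree there, and its zeros would be common zeros of all the $b_k$. So $\rho(h)=-1$, and $g$ itself has order four on $S$.

Only $b_4$ and $b_0$ now survive along $\Sigma$. This excludes (18), because there $d$, and with it $b_0$, would vanish along $\Sigma$.

### 4.3 The surface is $dP_8$

By (19) we have $m\le4$. Adjunction and the Hodge index theorem leave four values of $(c_1\cdot\Sigma,\Sigma^2)$.

- **$(2,0)$.** Then $\Sigma$ is a smooth fibre of a conic bundle, and $g$ has order four on the base. The class $L_Y$ has non-zero degree on components of exactly two singular fibres. These would form an invariant pair. But apart from $\Sigma$, only one fibre has an orbit shorter than four.
- **$(3,1)$.** Then $S$ is a blow-up of $\mathbb P^2$ away from the line $\Sigma$, and $g=\mathrm{diag}(\pm i,1,1)$. Every orbit off $\Sigma$, apart from one fixed point, consists of four collinear points. So at most one point is blown up, and no class $L_Y$ exists.
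- **$(2,2)$.** Either $c_1^2=2$ and $\Sigma=c_1$, or $c_1^2=1$ and $\Sigma-c_1$ is an invariant $(-1)$-curve disjoint from $\Sigma$. Contracting that curve if present gives a surface $\eta^2=v^4+f_4(u_1,u_2)$ with $v\mapsto\pm iv$. It has no fixed point off $\Sigma$, so nothing was contracted. Formula (6) then gives $|\chi_g(L_Y)|=1$, which signals bulk exotics.
- **$(1,1)$.** The Hodge index theorem gives $c_1^2=1$ and $\Sigma=c_1$.

Only the last case survives. The normal bundle $\Sigma-c_1$ is trivial, and we are in the setting of section 2.2. The normal weight is $i$, since the weight $-i$ would give $\mathcal Q$ the weight $-i$ in (8).

Condition (9) therefore holds. It gives $\chi=0$ and $\chi_g=4$ for $\mathcal F|_{\Sigma_H}$, so the part of weight $-1$ has index $-2$. The restriction map $H^1(\Sigma_5,\mathcal F)\to H^1(\Sigma_H,\mathcal F)$ is onto. Hence
$$h^1(\Sigma_5,\mathcal F)\ge2 , \tag{21}$$
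which completes the proof of the second result.

## 5 Proton decay and open questions

In the model of section 3, the $\mu$-term and the dimension 4 and 5 proton decay operators are absent from the perturbative superpotential. Every charged state beyond the MSSM belongs to a pair with a $\mathbb Z_4^R$-invariant mass term. Integrating out such pairs cannot regenerate the forbidden operators, in contrast with the Peccei–Quinn models of [3]. As in [5], the symmetry is anomalous, and instantons may break it to matter parity.

The bound (21) shows that, under the hypotheses of section 4, $\mathbb Z_4^R$ is incompatible with a classical spectrum that is exactly the MSSM. The same holds for the symmetries $\mathbb Z_8^R$, $\mathbb Z_{12}^R$ and $\mathbb Z_{24}^R$ of [5], each of which contains $\mathbb Z_4^R$.

Our example does not attain the bound. The bundle (17) has degree 0 on the genus 14 subcurve $\Sigma_H\cup E_-\cup\{\eta=0\}$, so there are at least 13 triplet pairs. A realistic vacuum would need large masses for them from effects beyond the classical zero mode count, as well as moduli stabilisation.

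Section 4 does not cover $\mathbb Z_6^R$, family-dependent charges, singular $\mathbf{10}$ curves, more general spectral sheaves, or GUT divisors that are not del Pezzo.
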